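# A Darboux–Moser–Weinstein theorem for clean submanifolds of Lie algebroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Darboux–Moser–Weinstein theorem for Lie algebroids along submanifolds that need not be transverse to the anchor. Under a Morse index condition, whose bound is sharp, we find the exact order of contact that forces two symplectic forms to be isomorphic. For log symplectic forms the classical statement holds along every clean submanifold.

## 1. Introduction

In this paper we study how closely two symplectic forms on a Lie algebroid $A\to M$ must agree along a submanifold $N$ in order to be isomorphic near $N$. Lin, Loizides, Sjamaar and Song [13, §4.3] proved that agreement at the points of $N$ suffices if $A$ deformation retracts, near $N$, onto a Lie subalgebroid over $N$. We show in Proposition 2.3.1 that this hypothesis forces $N$ to be transverse to the anchor. It therefore excludes every orbit that is not open, and every submanifold of the divisor of a log symplectic manifold.

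We allow $N$ to meet the anchor cleanly. Then $N$ carries a Lie algebroid $B$ and a representation $V$ of $B$, which is zero exactly in the transverse case. We attach to $(B,V)$ an *index*, which is roughly the least Morse index of a norm on $V$ restricted to the orbits of $B$. Our main result, Theorem 4.2.1, says that if the index is at least $3$, then for $0\le l\le\infty$ the following are equivalent:

- in every Lie algebroid with data $(B,V)$, a symplectic form is determined near $N$, up to isomorphism, by its $l$-jet along $N$;
- $H^2(B,\operatorname{Sym}^kV^*)=0$ for all integers $k>l$.

The isomorphism can be taken to be the identity on $A|_N$. The case $V=0$, $l=0$ is the theorem of [13]. For log tangent bundles the hypotheses hold with $l=0$ along every clean submanifold (Theorem 5.1.2). We also obtain a first-order model near a class of non-transverse coisotropic submanifolds (Corollary 4.3.2), of the kind suggested in [13, §4.4].

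The theorem is false without cleanness (Example 5.2.1), and false with $2$ in place of $3$ (Example 4.4.3). At a point with completely reducible linear holonomy, the index condition is necessary as well as sufficient, in the sense of Theorem 4.4.1. We do not claim that it is necessary in general. When it fails, Proposition 4.1.2 still identifies the obstruction to isotopy.

Earlier Moser theorems for Lie algebroids include those of Smilde [20] for transversals, and of Klaasse [12] and Miranda and Scott [16] for particular classes of algebroids. For log symplectic forms with a smooth divisor, normal forms were found by Guillemin et al. [8], Kirchhoff-Lukat [11], and Geudens and Zambon [6], [7]. The papers [8] and [7] treat certain submanifolds of the divisor.

Splitting a cohomological problem into a formal part and a flat part is a standard method; see Monnier [17] and Mărcuţ and Zeiser [15]. Our formal part uses the filtration studied by Mărcuţ and Schüßler [14]. The new ingredient is a Poincaré lemma for flat forms, Theorem 3.1.1. Its hypothesis is modelled on Andreotti and Grauert [1]; see Ji and Yao [9] for leafwise vanishing theorems under convexity assumptions. Its proof combines Sternberg's contraction of flat terms [21] with an averaging device reminiscent of Federer and Fleming [5], and with the use of an inward-moving chain map as in Bieri and Renz [2].

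Section 2 introduces the data $(B,V)$ and the index. The Poincaré lemma is proved in Section 3 and the normal form theorems in Section 4. Section 5 treats log symplectic manifolds.

### 1.1. Notation and terminology

We write $\mathbf{an}$ for the anchor, $\sigma\cdot f$ for the derivative of $f$ along $\mathbf{an}(\sigma)$, and $(\Omega_A^\bullet,d)$ for the de Rham complex of $A$. The pullback of $A$ along a map $p$ is $p^!A$, with canonical morphism $p_!\colon p^!A\to A$. A time-dependent section $\sigma_t$ generates a flow $\Phi_t$ of automorphisms of $A$, which satisfies $\frac d{dt}\Phi_t^*=\Phi_t^*\mathcal L(\sigma_t)$ on forms and on sections. See [13, Appendix A] for these facts.

Throughout, $N$ is a closed embedded submanifold, not necessarily compact, and $I$ is its vanishing ideal. Two forms have the *same $l$-jet* along $N$ if their difference has coefficients in $I^{l+1}$. A form is *flat* along $N$ if its $\infty$-jet there is zero.

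## 2. Clean submanifolds

In this section we describe the first-order data of a clean submanifold, define their index, and compare cleanness with the hypothesis of [13].

### 2.1. The normal representation

The submanifold $N$ is *clean* if the map $A|_N\to\mathcal N(M,N)$ to the normal bundle induced by the anchor has constant rank. Its kernel is then the Lie subalgebroid $B=i_N^!A$. Let $V$ be its cokernel and put
$$J=\{f\in I\mid \tau\cdot f\in I\text{ for all }\tau\in\Gamma(A)\}.$$
Then $I^2\subseteq J$ and $\Gamma(V^*)=J/I^2$.

If $\tilde\sigma\in\Gamma(A)$ extends $\sigma\in\Gamma(B)$, then differentiation along $\tilde\sigma$ preserves $I$, $I^2$ and $J$. The induced operator $\nabla_\sigma$ on $J/I^2$ is independent of the extension. This makes $V^*$, and hence $V$, a representation of $B$. We say that $N$ is *of type $(B,V)$*.

Thus $N$ is transverse if and only if $V=0$. We call $N$ *invariant* if $B=A|_N$. A single point is always clean, with $B$ the isotropy algebra and $V$ the normal space to the orbit.

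A *slice* at $N$ is a submanifold $X\supseteq N$ such that $\mathcal N(X,N)\to V$ is an isomorphism. Slices exist by the tubular neighbourhood theorem. After shrinking, $X$ is transverse to $A$. The Lie algebroid $C=i_X^!A$ satisfies $C|_N=B$, so $N$ is an invariant submanifold for $C$, again of type $(B,V)$. The *splitting theorem* [4, Theorem 4.1] provides a tubular neighbourhood $p\colon U\to X$ and an isomorphism $A|_U\cong p^!C$ which is the identity on $C$.

Every type occurs in a symplectic Lie algebroid. Given $(B,V)$, let $C=B\ltimes V\to V$ be the action algebroid and let $\pi\colon C^*\to V$ be its dual bundle. The phase space $\pi^!C$ has an exact symplectic form $\omega_{\rm can}$ [13, §2.2]. The submanifold $N\subseteq V\subseteq C^*$ is clean of type $(B,V)$, with slice $V$.

**2.1.1. Lemma.** *Let $\eta$ be a closed $2$-form on $B\ltimes V$ which vanishes along $N$ and is not exact on any neighbourhood of $N$. Then $\omega_{\rm can}+\pi_!^*\eta$ is symplectic near $N$, and no Lie algebroid isomorphism between neighbourhoods of $N$ takes it to $\omega_{\rm can}$.*

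*Proof.* The form is closed, and it is nondegenerate along $N$. An isomorphism would make it exact near $N$. Pulling back to the zero section of $C^*$, we would find that $\eta$ is exact near $N$. ∎

### 2.2. The index

Let $V$ be a representation of $B\to N$. For $\sigma\in\Gamma(B)$, let $\sigma_V$ be the linear vector field on $V$ which lifts $\mathbf{an}(\sigma)$ and acts on linear functions by $\nabla_\sigma$. A *gauge* is a function $r\colon V\to[0,\infty)$ which is positively homogeneous of degree $1$, and smooth and positive off the zero section. Given a proper smooth function $\rho\colon N\to[0,\infty)$, put
$$\Gamma_\rho=\{\sigma\in\Gamma(B)\mid\sigma\cdot\rho=0\}.$$

**2.2.1. Definition.** A nonzero vector $v\in V$ is *critical* for $(r,\rho)$ if $(\sigma_Vr)(v)=0$ for all $\sigma\in\Gamma_\rho$. Its *index* is the largest dimension of a subspace of $\Gamma_\rho$ on which the quadratic form $\sigma\mapsto(\sigma_V^2r)(v)$ is negative definite. We define $\operatorname{ind}(B,V)$ to be the supremum, over all $(r,\rho)$, of the least index of a critical vector. It is $\infty$ if some pair $(r,\rho)$ has no critical vectors.

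If $N$ is compact we may take $\rho=0$. We then recover the usual critical points and Morse indices of $r$ on the orbits of $B$ in $V$.

**2.2.2. Example.** If $V=0$, the index is $\infty$. More generally, suppose that $\sigma\in\Gamma(B)$ has zero anchor and that at every point all eigenvalues of $\nabla_\sigma$ on $V^*$ have positive real part. Choose a fibre metric and put
$$r(v)^2=\int_0^\infty|\exp(-s\sigma_V)v|^2\,ds.$$
Then $\sigma_Vr^2=|v|^2$, so $\operatorname{ind}(B,V)=\infty$.

### 2.3. Deformation retractions

Following [13, §4.1], a *deformation retraction* of $A$ onto a Lie subalgebroid $B\to N$ is a morphism $R\colon T[0,1]\times A\to A$ such that $R_1=\mathrm{id}$, $R_0(A)=B$, and $R(w,b)=b$ for all $w\in T[0,1]$ and $b\in B$. By the splitting theorem, such retractions exist near transversals. Brahic and Pasievitch [3] asked whether deformation retracts are always transversal. For the notion just defined, they are.

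**2.3.1. Proposition.** *If $A$ deformation retracts onto $B$ near $N$, then $N$ is transverse to $A$ and $B=i_N^!A$.*

*Proof.* Let $k_t\beta$ be the restriction of $\iota(\partial_t)R^*\beta$ to time $t$. Then $\frac d{dt}R_t^*=dk_t+k_td$, and $k_t\beta$ vanishes at every point of $N$. Take a frame $e_i$ of $A$ near $x\in N$, with dual frame $e^i$. The functions $s_t^i=k_te^i$ vanish on $N$. Hence the map
$$Q\colon T_xM\to A_x,\qquad Q(w)=\sum_i\Bigl(\int_0^1w(s_t^i)\,dt\Bigr)e_i(x)$$
vanishes on $T_xN$.

Let $\mathring R_t$ be the base map of $R_t$. For a function $f$, the homotopy formula reads $\frac d{dt}f\circ\mathring R_t=\sum_is^i_t\,(e_i\cdot f)\circ\mathring R_t$. Differentiating at $x$ and integrating over $t$ gives
$$\mathrm{id}-T_x\mathring R_0=\mathbf{an}\circ Q.$$
Since $\mathring R_0$ takes values in $N$, this proves transversality.

Applied to $e^i$ and evaluated at $x$, the homotopy formula gives $\mathrm{id}-R_0=Q\circ\mathbf{an}$ on $A_x$. So if $\mathbf{an}(a)\in T_xN$, then $a=R_0(a)\in B$. ∎

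## 3. A Poincaré lemma for flat forms

Since there are no retractions onto a non-transverse submanifold, we need another way to produce primitives. We construct an operator which is homotopic to the identity in low degrees and samples a form strictly closer to $N$. We then sum its powers.

### 3.1. Polar coordinates

**3.1.1. Theorem (flat Poincaré lemma).** *Let $N$ be an invariant submanifold of type $(B,V)$ for a Lie algebroid $C\to X$, and let $1\le q<\operatorname{ind}(B,V)$. Every closed $C$-form of degree at most $q$ which is defined near $N$ and flat along $N$ is, near $N$, the derivative of a flat form.*

In degree $0$ this means that the form vanishes near $N$. The proof occupies the rest of Section 3.

The case $V=0$ is trivial. Otherwise, identify a neighbourhood of $N$ in $X$ with $V$, and fix $(r,\rho)$ such that all critical vectors have index greater than $q$. Put
$$Y_0=\{r=1\},\qquad Y=Y_0\times\mathbb R,\qquad b\colon Y\to V,\quad b(v,t)=tv.$$
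We identify $Y_0$ with $\{t=0\}$ and regard $\rho$ as a function on $Y$.

Let $w$ be a vector field on $V$ tangent to $N$. Its pullback $w_t$ under multiplication by $t$ extends smoothly to $t=0$, and $w_0$ is the linearization of $w$. Along $Y_0$ write $w_t=w_t'+(w_tr)E$, where $E$ is the Euler field and $w'_t$ is tangent to $Y_0$. Then $w_t'+(w_tr)\,t\partial_t$ is the unique lift of $w$ to $Y$.

Lifting the anchor in this way makes the pullback bundle $D=b^*C$ a Lie algebroid, and $dt=t\theta$ for a smooth $1$-form $\theta\in\Omega^1_D$. Extend $\sigma\in\Gamma_\rho$ to a section of $C$ and pull it back to $D$. On $Y_0$ we then have
$$\sigma\cdot\rho=0,\qquad\theta(\sigma)=\sigma_V\log r,\qquad\sigma\cdot\theta(\sigma)=\sigma_V^2\log r.\tag{3.1.2}$$

Flat forms pull back to forms that are flat along $Y_0$. Conversely, the restriction to $t>0$ of a form flat along $Y_0$ descends to a smooth form flat along $N$. The reason is that, locally over $N$, each derivative of $b^{-1}$ is bounded by a power of $1/r$; compare Schüßler [19]. Since $b$ is proper, it suffices to prove the theorem for $D$-forms near $Y_0$.

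### 3.2. A contracting operator

Let $\mathbb S$ be the unit sphere in $\mathbb R^{q+1}$. We write $\int_{\mathbb S}$ for fibre integration, with signs chosen so that it commutes with $d$. The next lemma is a version of the global angular form.

**3.2.1. Lemma.** *For each $\delta>0$ there is a $q$-form $\psi$ on $\mathbb S\times\mathbb R^{q+1}$, supported in $\{(e,u)\mid\langle e,u\rangle\le\delta\}$, such that $\int_{\mathbb S}\psi=1$ and $d\psi$ is pulled back from $\mathbb R^{q+1}$.*

*Proof.* Let $\mu$ be a top form on $\mathbb R^{q+1}$ of integral $1$, supported in the ball of radius $\delta$. Put $a(s,e,u)=se+u$ and
$$\psi=\int_0^\infty\iota(\partial_s)a^*\mu\,ds.$$
The support condition holds because $|se+u|\le\delta$ implies $\langle e,u\rangle\le\delta-s$. The fibre integral is $\int\mu$, computed in polar coordinates centred at $u$. Finally, Cartan's formula gives $d\psi=-u^*\mu$. ∎

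Fix $c\ge0$ and let $K=\{y\in Y_0\mid\rho(y)\le c\}$, a compact set. Let $\mathcal F^\bullet$ be the complex of germs at $K$ of $D$-forms that are flat along $Y_0$.

**3.2.2. Lemma.** *There is a linear operator $T$ of degree $0$ on $\mathcal F^\bullet$ such that:*

1. *$dT\alpha=Td\alpha$ if $\deg\alpha<q$;*
2. *$T\alpha-\alpha\in d\mathcal F^\bullet$ if $d\alpha=0$ and $\deg\alpha\le q$;*
3. *$T-1$ is bijective.*

*Proof.* *Step 1: local operators.* Let $y_*\in K$. We choose a family $\sigma_e$, $e\in\mathbb S$, of sections of $D$ obtained from $\Gamma_\rho$, a neighbourhood $W$ of $y_*$, and a map $u\colon Y\to\mathbb R^{q+1}$. By (3.1.2), after rescaling the sections we can arrange one of the following.

(a) If $y_*$ is not critical, then $\sigma_e$ is independent of $e$ and $\theta(\sigma_e)\le-1$ on $W$. We put $u=0$.

(b) If $y_*$ is critical, then $\sigma_e=\sum_{j=0}^qe_j\sigma^j$ and $\sigma_e\cdot\theta(\sigma_e)\le-1$ on $W$ for all $e$. We put $u=(\theta(\sigma^0),\dots,\theta(\sigma^q))$.

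Let $\chi\colon Y\to[0,1]$ be smooth with compact support in $W$ and $\chi(y_*)>0$. The section $\xi(e,y)=(0,\chi(y)\sigma_e(y))$ of the product algebroid $T\mathbb S\times D$ has a complete flow $\Psi_s$. Write its base flow as $(e,y)\mapsto(e,y_s)$. The maps $y\mapsto y_s$ preserve $Y_0$ and $\rho|_{Y_0}$, and hence $K$.

Fix $\delta>0$, to be specified in Step 3. Pull back the form $\psi$ of Lemma 3.2.1 to $T\mathbb S\times D$ by means of $u$ and the anchor. Regarding $\alpha\in\mathcal F^\bullet$ as a form on the product, put
$$T_*\alpha=\int_{\mathbb S}\Psi_1^*\alpha\wedge\psi\in\mathcal F^\bullet.$$
The form $d\psi$ has degree zero in the sphere directions. So for every form $\zeta$ of degree less than $q$ on the product we have $\int_{\mathbb S}\zeta\wedge d\psi=0$, and therefore
$$d\int_{\mathbb S}\zeta\wedge\psi=\int_{\mathbb S}d\zeta\wedge\psi.$$
Taking $\zeta=\Psi_1^*\alpha$ proves (1) for $T_*$. If $\alpha$ is closed of degree at most $q$, take $\zeta=\int_0^1\Psi_s^*\iota(\xi)\alpha\,ds$. This form is flat and $d\zeta=\Psi_1^*\alpha-\alpha$. Since $\int_{\mathbb S}\alpha\wedge\psi=\alpha$, this proves (2) for $T_*$.

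*Step 2: an estimate.* Put $\ell(s)=\int_0^s\chi(y_{s'})\,ds'$ and $\ell=\ell(1)\in[0,1]$. We claim that on the support of $\psi$
$$|t(y_1)|\le\exp(\delta-\ell^2/2)\,|t(y)|.\tag{3.2.3}$$
Let $g(s)=\theta(\sigma_e)(y_s)$. Since $dt=t\theta$, we have
$$t(y_1)=t(y)\exp\int_0^1g(s)\ell'(s)\,ds.$$
In case (a) the integral is at most $-\ell\le-\ell^2/2$. In case (b) we have $g(0)=\langle e,u(y)\rangle\le\delta$ and $g'\le-\ell'$. Hence $g(s)\le\delta-\ell(s)$, and the integral is at most $\delta\ell-\ell^2/2$. This proves the claim.

*Step 3: composition.* Choose finitely many such operators $T_1,\dots,T_p$ for which the sets $\{\chi_i>0\}$ cover $K$, and put $T=T_1\cdots T_p$. Properties (1) and (2) pass to the composite.

For $\mathbf e=(e^1,\dots,e^p)\in\mathbb S^{\times p}$, let $y^0=y$ and let $y^i$ be the image of $y^{i-1}$ under the $i$th time-one flow with parameter $e^i$. Put $F(\mathbf e,y)=y^p$. Then
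$$(T\alpha)(y)=\int_{\mathbb S^{\times p}}\kappa(\mathbf e,y)\,\alpha(F(\mathbf e,y))\,d\mathbf e\tag{3.2.4}$$
for a smooth bundle homomorphism $\kappa$. On the support of $\kappa$, inequality (3.2.3) applies at each of the $p$ stages.

Let $\ell_i(\mathbf e,y)$ be the value of $\ell$ at stage $i$. These functions are continuous and do not depend on $\delta$. If they all vanish at $(\mathbf e,y)$, then $y$ never moves and $\chi_i(y)=0$ for all $i$, so $y\notin K$. By compactness there are $c_0>0$ and a relatively compact neighbourhood $U$ of $K$ such that $\sum_i\ell_i^2\ge4c_0$ on $\mathbb S^{\times p}\times U$.

Now take $\delta=c_0/p$ and $\lambda=e^{-c_0}<1$. Then
$$|t(F(\mathbf e,y))|\le\lambda|t(y)|\qquad\text{for }(\mathbf e,y)\in\operatorname{supp}\kappa,\ y\in U.\tag{3.2.5}$$

*Step 4: inversion.* The function $\rho(F(\mathbf e,y))-\rho(y)$ vanishes when $t(y)=0$, so on $U$ it is bounded by $L|t(y)|$ for some $L>0$. The sets
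$$U_\varepsilon=\Bigl\{|t|<\varepsilon,\ \ \rho+\frac{L}{1-\lambda}|t|<c+\varepsilon\Bigr\}$$
form a neighbourhood basis of $K$. For small $\varepsilon$, (3.2.5) shows that $F(\mathbf e,y)\in U_\varepsilon$ whenever $y\in U_\varepsilon$ and $(\mathbf e,y)\in\operatorname{supp}\kappa$. Thus (3.2.4) defines an operator on forms over $U_\varepsilon$.

Fix norms on the jet bundles. By the chain rule, for each $m$ there is a constant $c_m$ such that on $U_\varepsilon$
$$|j^m(T\alpha)(y)|\le c_m\sup\bigl\{|j^m\alpha(F(\mathbf e,y))|:(\mathbf e,y)\in\operatorname{supp}\kappa\bigr\}.$$
If $\alpha$ is flat and defined near the closure of $U_\varepsilon$, then $|j^m\alpha|\le C_{m,k}|t|^k$ on $U_\varepsilon$ for every $k$. Hence
$$|j^m(T^n\alpha)|\le C_{m,k}\,(c_m\lambda^k)^n\,|t|^k.$$
For each $m$ we have $c_m\lambda^k<1$ for all large $k$. So $\sum_nT^n\alpha$ converges on $U_\varepsilon$, with all derivatives, to a flat form. This shows that $T-1$ is surjective. If $T\alpha=\alpha$ as germs, then the equality holds on some $U_\varepsilon$, where $\alpha=T^n\alpha\to0$. So $T-1$ is injective. ∎

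### 3.3. Proof of Theorem 3.1.1

Let $\alpha\in\mathcal F^\bullet$ be closed of degree at most $q$. By Lemma 3.2.2 we have $(T-1)\alpha=d\beta$ with $\deg\beta<q$. Put $\gamma=(T-1)^{-1}\beta$. Then
$$(T-1)(\alpha-d\gamma)=d\beta-d(T-1)\gamma=0,$$
so $\alpha=d\gamma$. Thus $\mathcal F^\bullet$ is exact in degrees at most $q$, for every $c$.

Now let $\alpha$ be closed and flat near all of $Y_0$. Choose a flat primitive $\gamma_n$ near each $K_n=Y_0\cap\{\rho\le n\}$. Near $K_n$ the difference $\gamma_{n+1}-\gamma_n$ is closed, so it equals $d\zeta$ with $\zeta$ flat. Cut $\zeta$ off outside a neighbourhood of $K_n$ and subtract its derivative from $\gamma_{n+1}$. Proceeding inductively, we arrange that $\gamma_{n+1}=\gamma_n$ near $K_n$ for all $n$.

These germs define a section of the sheaf of flat forms over the closed set $Y_0$. By paracompactness it extends to a neighbourhood of $Y_0$, and this gives the required primitive. ∎

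## 4. Normal forms near clean submanifolds

In this section we reduce the Moser argument to a slice, prove the main theorem and a neighbourhood theorem, and test the index condition.

### 4.1. Moser's argument on a slice

**4.1.1. Definition.** Two $A$-symplectic forms $\omega_0,\omega_1$ defined near $N$ are *isotopic relative to $N$* if there is a time-dependent section, vanishing along $N$, whose flow $\Phi_t$ is the identity on $A|_N$ and satisfies $\Phi_1^*\omega_1=\omega_0$ near $N$.

The next result makes no assumption on the index.

**4.1.2. Proposition.** *Let $N$ be clean, let $X$ be a slice, and let $C=i_X^!A$. Let $\omega_0,\omega_1$ be $A$-symplectic forms that agree at all points of $N$, and put $\eta=\omega_1-\omega_0$. The following are equivalent.*

1. *$\omega_0$ and $\omega_1$ are isotopic relative to $N$.*
2. *Near $N$, the pullback $\eta_C$ of $\eta$ to $C$ has a primitive vanishing along $N$.*
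3. *Near $N$, the form $\eta$ has a primitive with coefficients in $J$.*

*If a compact Lie group acts on $A$ by automorphisms preserving $N$, $\omega_0$ and $\omega_1$, the isotopy can be chosen equivariant.*

*Proof.* (1)⇒(2). If $\sigma_t$ generates the isotopy, then $-\int_0^1\Phi_t^*\iota(\sigma_t)\omega_1\,dt$ is a primitive of $\eta$ vanishing along $N$. Pull it back to $C$.

(2)⇒(3). By the splitting theorem we may assume that $A=p^!C$ for a vector bundle $p\colon U\to X$. Scalar multiplication lifts to endomorphisms $m_s$ of $A$, and the Euler field lifts to a section $\varepsilon$ vanishing on $X$. Cartan's formula gives
$$\eta=p_!^*\eta_C+d\beta,\qquad\beta=\int_0^1m_s^*\iota(\varepsilon)\eta\,\frac{ds}s.$$
The integrand is smooth at $s=0$ because $\varepsilon|_X=0$. Both $\varepsilon$ and $\eta$ vanish along $N$, and $m_s$ fixes $N$, so $\beta$ has coefficients in $I^2\subseteq J$.

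Write $\eta_C=d\gamma$ with $\gamma$ vanishing along $N$. If $f\in C^\infty(X)$ vanishes on $N$, then so does $df\in\Omega^1_C$, because $N$ is invariant for $C$. Hence $p^*f\in J$. It follows that the primitive $p_!^*\gamma+\beta$ of $\eta$ has coefficients in $J$.

(3)⇒(1). Let $\alpha$ be such a primitive. The forms $\omega_t=\omega_0+t\eta$, $0\le t\le1$, are symplectic near $N$. Define $\sigma_t$ by $\iota(\sigma_t)\omega_t=-\alpha$. This section has coefficients in $J$, so $\sigma_t$ and all brackets $[\sigma_t,\tau]$ vanish along $N$. Its flow is therefore defined near $N$ up to time $1$ and is the identity on $A|_N$. Moreover $\frac d{dt}\Phi_t^*\omega_t=\Phi_t^*(\eta-d\alpha)=0$.

For the last assertion, average $\alpha$ over the group. This preserves the condition that its coefficients lie in $J$. ∎

### 4.2. The Darboux–Moser–Weinstein theorem

**4.2.1. Theorem.** *Let $V$ be a representation of a Lie algebroid $B\to N$ with $\operatorname{ind}(B,V)\ge3$, and let $0\le l\le\infty$. The following are equivalent.*

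1. *$H^2(B,\operatorname{Sym}^kV^*)=0$ for all integers $k>l$.*
2. *For every Lie algebroid having $N$ as a clean submanifold of type $(B,V)$, any two symplectic forms defined near $N$ with the same $l$-jet along $N$ are isotopic relative to $N$.*
3. *For every such Lie algebroid, any two such forms are related by a Lie algebroid isomorphism between neighbourhoods of $N$.*

*In particular, symplectic forms with the same $\infty$-jet along $N$ are isotopic relative to $N$.*

*Proof.* Let $C\to X$ be a Lie algebroid for which $N$ is invariant of type $(B,V)$, and let $I$ denote the ideal of $N$ in $X$. By invariance each $I^k\Omega_C^\bullet$ is a subcomplex. By the Leibniz rule and the definition of $\nabla$, there is an isomorphism of complexes
$$I^k\Omega^\bullet_C/I^{k+1}\Omega^\bullet_C\cong\Gamma(\Lambda^\bullet B^*\otimes\operatorname{Sym}^kV^*).\tag{4.2.2}$$

(1)⇒(2). Let $C$ be the Lie algebroid of a slice, and let $\eta_C$ be the pullback of the difference of the two forms. If $l<\infty$, then $\eta_C\in I^{l+1}\Omega^2_C$. Using (4.2.2) we find successively $\gamma_k\in I^k\Omega^1_C$, for $k>l$, such that
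$$\eta_C-d(\gamma_{l+1}+\dots+\gamma_k)\in I^{k+1}\Omega_C^2.$$
By Borel's lemma there is a smooth $1$-form $\gamma$ with Taylor series $\sum_k\gamma_k$ along $N$. If $l=\infty$, put $\gamma=0$.

In both cases $\eta_C-d\gamma$ is closed and flat. By Theorem 3.1.1 with $q=2$, it has a flat primitive near $N$. So $\eta_C$ has a primitive vanishing along $N$, and Proposition 4.1.2 applies.

(2)⇒(3) is clear.

(3)⇒(1). Suppose that $\eta$ represents a nonzero class in $H^2(B,\operatorname{Sym}^kV^*)$ with $k>l$. Regard $\eta$ as a closed form on $B\ltimes V$ whose coefficients are homogeneous polynomials of degree $k$. Its $l$-jet along $N$ is zero. If $\eta=d\gamma$ near $N$, then the degree $k$ Taylor term of $\gamma$ is also a primitive of $\eta$, since the differential of $B\ltimes V$ preserves polynomial degree. This is impossible, so Lemma 2.1.1 contradicts (3). ∎

In the situation of Example 2.2.2, the order of contact can be bounded in terms of eigenvalues.

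**4.2.3. Corollary.** *Let $N$ be clean of type $(B,V)$ and let $\sigma\in\Gamma(B)$ have zero anchor. Let $\lambda_i$ and $\mu_a$ be the eigenvalues, with multiplicity, of $\nabla_\sigma$ on $V_x^*$ and of $[\sigma,\cdot]$ on $B_x$. Suppose that at every $x\in N$ all $\lambda_i$ have positive real part and*
$$\lambda_{i_1}+\dots+\lambda_{i_k}\ne\mu_a+\mu_b\qquad\text{whenever }k>l\text{ and }a\ne b.$$
*Then symplectic forms with the same $l$-jet along $N$ are isotopic relative to $N$.*

*Proof.* The index is $\infty$, so it suffices to verify condition (1) of the theorem. We may assume $V\ne0$. Let $k>l$. The operator $\mathcal L=d\iota(\sigma)+\iota(\sigma)d$ is a bundle endomorphism of $\Lambda^jB^*\otimes\operatorname{Sym}^kV^*$, and by hypothesis it is invertible for $j=2$.

One of the $\mu_a$ is zero, since $\sigma_x\ne0$ and $[\sigma,\sigma]=0$. As sums of the $\lambda_i$ are nonzero, $\mathcal L$ is also invertible for $j=1$. Every $2$-cocycle $\eta$ therefore equals $d\mathcal L^{-1}\iota(\sigma)\eta$. ∎

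### 4.3. Neighbourhoods and coisotropic embeddings

We call $(B,V)$ an *Euler type* if $B$ has a section $\sigma$ with zero anchor such that $[\sigma,\cdot]=0$ and $\nabla_\sigma$ is the identity on $V^*$. This includes the case $V=0$. For Euler types, Corollary 4.2.3 applies with $l=0$.

**4.3.1. Theorem (neighbourhood theorem).** *Let $(A_0,\omega_0)$ and $(A_1,\omega_1)$ be symplectic Lie algebroids having $N$ as a clean submanifold of the same Euler type $(B,V)$. Every symplectic bundle isomorphism $g\colon A_0|_N\to A_1|_N$ which is the identity on $B$ extends to an isomorphism of symplectic Lie algebroids near $N$.*

*Proof.* Let $C_j$ be the Lie algebroid of a slice for $A_j$. Extend $\sigma$ to a section of $C_j$, cut off so that its flow is complete. The generator of this flow is a vector field on the total space of $C_j$. It vanishes on $B=C_j|_N$, because $\sigma$ is central with zero anchor. The normal bundle of $B$ in $C_j$ is the pullback of $V$, and since $\nabla_\sigma=\mathrm{id}$, the linearization of the generator is the Euler field.

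The linearization theorem of [13, §4.2] says that, given such a section, $C_j$ is isomorphic near $N$ to its linearization at $B$ by a map fixing $B$. Here the linearization is $B\ltimes V$.

By the splitting theorem, $A_j\cong p_j^!(B\ltimes V)$ near $N$, where $p_j$ is a vector bundle over a neighbourhood of $N$ in $V$ whose restriction to $N$ is $A_j|_N/B$. The map $g$ induces an isomorphism of these restrictions, which we extend to the bundles near $N$. We may therefore assume that $A_0=A_1=A$ and $g=1+w$, where $w\colon A|_N\to B$ vanishes on $B$.

Since $A|_N/B$ is a subbundle of $\mathcal N(M,N)$, there is a section $\tau$ of $A$ vanishing along $N$ whose normal derivative restricts to $w$. Then $[\upsilon,\tau]|_N=w(\upsilon|_N)$ for all sections $\upsilon$. So the time-one flow $\Phi$ of $\tau$ acts on $A|_N$ by $e^w=g$. Hence $\Phi^*\omega_1$ agrees with $\omega_0$ along $N$, and Corollary 4.2.3 finishes the proof. ∎

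**4.3.2. Corollary (clean coisotropic embeddings).** *Let $(B,V)$ be an Euler type and let $\omega_B$ be a closed $2$-form of constant rank on $B$. There is a symplectic Lie algebroid $(A,\omega)$ having $N$ as a clean submanifold of type $(B,V)$, such that $B$ is coisotropic and $\omega$ pulls back to $\omega_B$. Near $N$ it is unique up to an isomorphism fixing $B$.*

*Proof.* Let $K=\ker\omega_B$ and let $p\colon K^*\to N$ be the projection. By the symplectization theorem [13, §2.4], $p^!B$ carries near $N$ a symplectic form which induces $\omega_B$ and makes $B$ coisotropic. Put $A=p^!B\ltimes p^*V$ and pull this form back along the fibrewise bijective morphism $A\to p^!B$. This proves existence.

For uniqueness, choose a complement $E$ of $K$ in $B$. In any such $A$, a Lagrangian complement of $K$ in $E^\omega$ identifies the symplectic bundle $A|_N$ with $E\oplus K\oplus K^*$, compatibly with $B=E\oplus K$. Now apply Theorem 4.3.1. ∎

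### 4.4. Sharpness of the index condition

The *linear holonomy algebra* of a Lie algebroid at a point is the image of the isotropy algebra in $\mathfrak{gl}(V)$. The index at a point depends only on this image.

**4.4.1. Theorem.** *Let $\mathfrak h\subseteq\mathfrak{gl}(V)$ act completely reducibly, and let $H$ be the connected group it generates. The following are equivalent.*

1. *$\operatorname{ind}(\mathfrak h,V)\ge3$.*
2. *The closure of every $H$-orbit contains $0$.*
3. *At every point of a Lie algebroid with linear holonomy algebra $\mathfrak h$, symplectic forms with the same Taylor series are isomorphic near that point.*

*Proof.* The Zariski closure of $H$ is reductive, so by Mostow [18] it is closed under transposition for some inner product. Its Lie algebra is $\mathfrak s\oplus\mathfrak t\oplus\mathfrak a'$, where $\mathfrak s=[\mathfrak h,\mathfrak h]$ is semisimple and $\mathfrak t$, $\mathfrak a'$ are the skew and symmetric parts of the centre. Let $\mathfrak a$ be the projection of $\mathfrak h$ to $\mathfrak a'$.

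Suppose first that the norm has no critical vector. Then (1) holds, and (3) follows from Theorem 4.2.1. A shortest vector in an orbit closure is critical or zero, so (2) holds too.

Suppose now that $v\neq0$ is critical. We show that all three statements fail, using the convexity argument of Kempf and Ness [10]. We have $\langle\xi v,v\rangle=0$ for all $\xi\in\mathfrak s\oplus\mathfrak t\oplus\mathfrak a$. Let $L$ be the connected complex reductive group with Lie algebra $(\mathfrak s\oplus\mathfrak t)_{\mathbb C}$. The function $s\mapsto|e^{s\xi}v|^2$ is convex for Hermitian $\xi$, so by the polar decomposition $v$ is a shortest vector in its $L\exp(\mathfrak a)$-orbit.

Choose homogeneous generators $p_i$ of positive degree for $\mathbb C[V_{\mathbb C}]^L$ which are eigenvectors of $\mathfrak a$, with real weights $\nu_i$. We claim that $0$ lies in the convex hull of $\{\nu_i\mid p_i(v)\ne0\}$. Otherwise some $\xi\in\mathfrak a$ satisfies $p_i(e^{s\xi}v)\to0$ for all $i$ as $s\to\infty$. Let $w_s$ be a shortest vector in the closure of $Le^{s\xi}v$. Then $|w_s|\ge|v|$. So a limit point of $w_s/|w_s|$ is a unit vector, shortest in its $L$-orbit, at which all $p_i$ vanish. This is impossible, because a common zero of the $p_i$ has $0$ in its orbit closure.

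By the claim, some nonempty product $P=\prod|p_i|^{a_i}$, with all $a_i>0$, is $H$-invariant and positive on the ray through $v$. So (2) fails. The invariant function $f=\exp(-1/P)$, extended by zero, is smooth, flat at $0$, and not identically zero near $0$.

Let $B=\mathfrak h\times\mathbb R^2$, where $\mathbb R^2$ has basis $e_1,e_2$ and acts trivially. The form $f\,e^1\wedge e^2$ on $B\ltimes V$ is closed and flat. It is not exact near $0$, because $d\gamma(e_1,e_2)=0$ for every $1$-form $\gamma$. By Lemma 2.1.1, (3) fails. By Theorem 4.2.1, so does (1). ∎

**4.4.2. Examples.** (i) Suppose that the isotropy algebra at a point is $\mathfrak{sl}_n(\mathbb R)$, $n\ge2$, acting on $V=\mathbb R^n$ in the standard way. No element acts as an expansion, but the Euclidean norm has no critical vector. By Whitehead's lemma, Theorem 4.2.1 applies with $l=0$.

(ii) Let $B=\mathbb R^3$ act on $\mathbb R^2$ through its first coordinate, with weights $1$ and $-\sqrt2$. Then $H^\bullet(B,\operatorname{Sym}^kV^*)=0$ for all $k\ge1$, since no weight is zero. But the last paragraph of the proof above, with $P=|x|^{\sqrt2}|y|$, gives non-isomorphic symplectic forms with the same Taylor series. So the cohomological condition alone is not sufficient.

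**4.4.3. Example (index two).** Let $f$ be a Morse function on $\mathbb{CP}^2$ with three critical points. Let $\Sigma$ be a projective line missing the maximum and the minimum, and let $W$ be a small tubular neighbourhood of $\Sigma$. Remove small balls around the two extrema, bounded by level sets and disjoint from $W$, and glue the two boundary spheres. We obtain a closed manifold $N$ on which $df$ defines a closed $1$-form $\vartheta$ with a single zero, of index $2$.

Let $B=TN$ act on $V=N\times\mathbb R$ by $\sigma_V=\sigma+\vartheta(\sigma)z\partial_z$. The gauge $|z|$ shows that $\operatorname{ind}(B,V)\ge2$.

Over $W$ the function $ze^{-f}$ is invariant. Let $\zeta$ be a Thom form of $\Sigma$ supported in $W$, so that $\int_\Sigma\zeta=1$. Then
$$\eta=\exp(-e^{2f}/z^2)\,\zeta$$
is a closed flat form on $B\ltimes V$. For $c\neq0$ it has nonzero integral over the sphere $z=ce^f$ above $\Sigma$. These spheres lie in orbits and approach $N$ as $c\to0$, so $\eta$ is not exact near $N$. By Lemma 2.1.1, Theorem 4.2.1 becomes false if $3$ is replaced by $2$.

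The same construction applied to $\mathbb{HP}^2$ gives a type of index at least $4$ over a manifold of Euler characteristic $1$. There the theorem applies, although every gauge has critical vectors.

## 5. Log symplectic manifolds

In this section $\mathcal Z$ is a normal crossing divisor in $M$ and $A=T_{\mathcal Z}M$ is the log tangent bundle. In a chart where the divisor is $x_1\cdots x_k=0$, this bundle has the frame $x_1\partial_1,\dots,x_k\partial_k,\partial_{k+1},\dots,\partial_n$.

### 5.1. Clean submanifolds

**5.1.1. Lemma.** *Every clean submanifold $N$ for $T_{\mathcal Z}M$ is of Euler type.*

*Proof.* Work in a chart as above. The space $V_y^*$ consists of those combinations of the $dx_i$, with $i\le k$ and $x_i(y)=0$, that vanish on $T_yN$. On a dense open subset of $N$, each $x_i|_N$ is either nonzero or locally zero. There $V_y^*$ is spanned by all these $dx_i$.

So the continuous map $y\mapsto V_y^*$ to the Grassmannian takes finitely many values on a dense set, and is therefore locally constant. Hence there is locally a set $P\subseteq\{1,\dots,k\}$ such that $V^*$ is spanned by the $dx_i$ with $i\in P$, and $x_i|_N=0$ for $i\in P$.

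The section $\sigma=\sum_{i\in P}x_i\partial_i|_N$ has zero anchor and acts as the identity on $V^*$. It is central, because the frame above is commutative. It is globally defined, because $x_i\partial_i|_{x_i=0}$ does not depend on the chart. ∎

Combining this lemma with Corollary 4.2.3, Proposition 4.1.2 and Corollary 4.3.2 gives the following.

**5.1.2. Theorem.** *Let $N$ be any clean submanifold for $T_{\mathcal Z}M$.*

1. *Two log symplectic forms that agree at all points of $N$ are isotopic relative to $N$. The isotopy can be chosen equivariant for any compact Lie group action preserving $\mathcal Z$, $N$ and both forms.*
2. *If $N$ is coisotropic for a log symplectic form, then the symplectic Lie algebroid is determined near $N$ by $B$, the representation $V$, and the induced form $\omega_B$.*

The theorem applies, for instance, to every point, every intersection of components of $\mathcal Z$, and every compact submanifold of a stratum.

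### 5.2. A submanifold that is not clean

**5.2.1. Example.** Let $M=\mathbb R^2$ with divisor $x=0$. Let $g(y)$ be a smooth function with zero set $\{0\}\cup\{1/n\mid n\ge1\}$, and let $N=\{x=g(y)\}$. The log symplectic forms
$$\omega_0=\frac{dx}x\wedge dy,\qquad\omega_1=\bigl(1+e^{-1/(x-g(y))^2}\bigr)\,\omega_0$$
have the same $\infty$-jet along $N$.

Suppose that an isomorphism defined near $N$ fixes $N$ pointwise and pulls $\omega_1$ back to $\omega_0$. Near the origin it restricts to a diffeomorphism $\varphi$ of the $y$-axis fixing $0$ and the points $1/n$. Taking residues gives
$$\varphi^*\bigl((1+e^{-1/g^2})\,dy\bigr)=dy.$$
Integrating over $[0,1/n]$ for large $n$ yields $\int_0^{1/n}e^{-1/g^2}\,dy=0$, which is false. So cleanness cannot be dropped, even for forms that agree to infinite order.
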